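\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}
\calclayout

\newcommand{\R}{{\mathbb R}}
\newcommand{\p}{\partial}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dv}{\operatorname{div}}

\theoremstyle{definition}
\newtheorem*{construction*}{Construction}
\newtheorem*{notation*}{Notations}
\newtheorem{remark}{Remark}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Unique continuation by averaging in time]{Quantitative unique continuation for hyperbolic systems by averaging in time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the stability estimate of de Hoop, Lassas, Lu and Oksanen for the unique continuation of hyperbolic systems with time-independent coefficients. The proof rests on one observation: averaging a solution over a short time interval contracts its norm in a classical Carleman weight. It uses neither Tataru's inequality nor any Fourier or complex analysis.
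\end{abstract}

\maketitle

\section{Introduction}

Unique continuation asks where a solution of a differential equation must vanish if it vanishes on a given open set. For a wave that vanishes on a cylinder $U\times[-T,T]$, the best one can expect is the double cone over this cylinder, and for analytic coefficients the theorem of Holmgren and John confirms it. For non-analytic coefficients that do not depend on time, Robbiano \cite{R} obtained a smaller region and Tataru \cite{T} reached the whole double cone. We refer to \cite{H97,RZ} for generalizations, to \cite{LLnotes} for an exposition, and to \cite[Appendix A]{HL} for Lipschitz metrics. Eller, Isakov, Nakamura and Tataru \cite{EINT} treated systems with diagonal principal part, and reduced the isotropic elasticity and Maxwell systems to that form.

Logarithmic stability estimates for Tataru's theorem are due to Bosi, Kurylev and Lassas \cite{BKL2,BKL1} and to Laurent and L\'eautaud \cite{LL}. The growth of the constant near the boundary of the double cone was bounded by Burago, Ivanov, Lassas and Lu \cite{BILL} on manifolds with boundary, and by Filippas and Oksanen \cite{FO} in a Euclidean configuration. De Hoop, Lassas, Lu and Oksanen \cite{dHLLO} proved such an estimate for systems and applied it to earthquake ruptures. All these stability proofs start from a Carleman inequality with Tataru's nonlocal weight $e^{-\epsilon D_t^2/2\tau}e^{\tau\phi}$ and continue with an argument in the complex $\tau$-plane. In this paper we prove the main theorem of \cite{dHLLO} by integration by parts and induction.

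\subsection{Main results}

Let $(M^n,g)$ be a compact smooth Riemannian manifold with smooth boundary, $n\geq2$, with distance $d$ and Laplace--Beltrami operator $\Delta_g$. We study the system
\begin{equation}\label{system}
\p_t^2u_i-v_i(x)^2\Delta_g u_i+L_i(Du,u)=f_i,\qquad i=1,\dots,m.
\end{equation}
Here $0<v_i\in C^1(M)$, and $L_i$ is linear in $u=(u_1,\dots,u_m)$ and its first derivatives in $(x,t)$, with time-independent coefficients bounded by $\|L\|_\infty$. The lower order terms that \cite{dHLLO} allows in $\Delta_g$ are counted as part of $L_i$. Put $v=\min_i\min_M v_i$.

\begin{theorem}\label{main}
Let $U\subset M$ be a nonempty open set with smooth boundary and $\overline U\cap\p M=\emptyset$. Let $u\in H^1(M\times[-T,T])$ solve \eqref{system} with $f\in L^2(M\times[-T,T])$, and suppose that
$$\|u\|_{H^1(M\times[-T,T])}\leq\Lambda_0,\qquad \|u\|_{H^1(U\times[-T,T])}\leq\varepsilon_0 .$$
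Define
$$\Omega_v(h)=\big\{(x,t)\in(M\setminus U)\times[-T,T]:\ vT-v|t|-d(x,\p U)>\sqrt h,\ d(x,\p M)>h\big\}.$$
Then for all $0<h<h_0$,
\begin{equation}\label{main-est}
\|u\|_{L^2(\Omega_v(h))}\leq \exp(Ch^{-8})\,\frac{\Lambda_0}{\Big(\log\big(1+\frac{\Lambda_0}{\|f\|_{L^2(M\times[-T,T])}+\varepsilon_0}\big)\Big)^{\frac12}}\,.
\end{equation}
The constants $h_0,C>0$ depend only on $n,m,T,v,\max_i\|v_i\|_{C^1},\|L\|_\infty$ and the geometric parameters listed in Section \ref{sec-local}.
\end{theorem}

We have $\log(1+y/h)\leq h^{-1}\log(1+y)$ for $y\geq0$, and $h^{-1/2}\exp(Ch^{-8})\leq\exp(h^{-5n})$ for small $h$. Hence \eqref{main-est} implies
$$\|u\|_{L^2(\Omega_v(h))}\leq \exp(h^{-5n})\,\frac{\Lambda_0}{\Big(\log\big(1+\frac{h^{-1}\Lambda_0}{\|f\|_{L^2(M\times[-T,T])}+h^{-2}\varepsilon_0}\big)\Big)^{\frac12}}\,,$$
which is \cite[Theorem 1.1]{dHLLO} with the absolute constant $c=5$.

A short supplement, not needed for Theorem \ref{main}, improves the power of the logarithm to the one found in \cite{LL,FO} for scalar equations.

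\begin{theorem}\label{power-one}
Theorem \ref{main} remains true with the power $\frac12$ in \eqref{main-est} replaced by $1$.
\end{theorem}

\subsection{Method of proof}

For a suitable weight $e^{\ell}$ and a small parameter $r$, the classical Carleman computation bounds $r^{-2}\||D\ell|e^\ell u\|$ by $\|e^\ell\p_tu\|$, up to source terms. Averages of a solution in time are again solutions, and the time derivative of an average over $[-\epsilon,\epsilon]$ is a difference quotient, of size $\epsilon^{-1}$. So averaging gains a factor $O(r)$ in the weighted norm wherever $\epsilon|D\ell|\gtrsim r$. We use this gain to enlarge the region under control from $\{\ell>k+1\}$ to $\{\ell>k\}$, which takes a width $\epsilon_k$ proportional to $1/k$. Since $\sum\epsilon_k$ diverges, the region advances by a definite distance. Since $\sum\epsilon_k^2$ converges, the repeated average stays close to $u$.

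Several ingredients are known. Lemma \ref{carleman} is a version of the subelliptic estimate behind Tataru's inequality, see \cite[Section 3.3]{LLnotes} and \cite[Section 2.2]{FO}. Its weight is convexified as in \cite{H63}, and the coupling terms are absorbed as in \cite{EINT}. Repeated averages are the classical source of Denjoy--Carleman and Ehrenpreis cutoff functions \cite[Sections 1.3--1.4]{HI}. The plan of propagating the smallness of a regularized solution, and removing the regularization only at the end, comes from \cite{BKL2,LL}. Chains of balls along a curve that avoids $\p M$ are discussed in the introduction of \cite{BILL}, where a different route is taken. What we believe to be new is the contraction argument in Proposition \ref{local}. It replaces the nonlocal weight, the Phragm\'en--Lindel\"of argument and the Gevrey frequency cutoffs of \cite{dHLLO}. It also loses so little time that a chain of balls can replace the domains constructed in \cite{BILL}.

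Apart from elementary Riemannian geometry, the only result we quote is interior regularity for the Laplacian of a smooth metric: an $H^1$ function whose Laplacian is in $L^2$ belongs to $H^2_{loc}$.

\section{Unique continuation for averages in time}\label{sec-local}

We take $vt$ as the new time variable, write $T$ for $vT$, and divide the $i$-th equation by $-v_i^2$. The left-hand side of \eqref{system} becomes $\cP u$, where
\begin{equation}\label{def-P}
(\cP u)_i=\Box_iu_i+\widetilde L_i(Du,u),\qquad \Box_i=\Delta_g-c_i(x)\p_t^2,\qquad 0<c_i\leq1.
\end{equation}
The gradients of $c_i=v^2/v_i^2$ and the coefficients of $\widetilde L_i$ are bounded, and $\cP$ commutes with translations in time.

\begin{notation*}
We write $I_S=(-S,S)$, $d_z=d(\cdot,z)$ and $B(z,\rho)=\{d_z<\rho\}$. The gradient on $M$ is $\nabla$, the covariant derivative of $g+dt^2$ is $D$, and $\|\cdot\|$ is the $L^2$-norm. Constants $C$ depend only on the quantities named in Theorem \ref{main}. The parameter $r>0$ is always small in terms of these quantities, and
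$$\lambda=r^{-8}.$$
\end{notation*}

The geometry enters through the following facts, valid for small $r$.
\begin{enumerate}[(G1)]
\item If $d(z,\p M)\geq3r$, then $d_z$ is smooth on $B(z,3r)\setminus\{z\}$, with $|\nabla d_z|=1$ and $|\nabla^2d_z|\leq C/d_z$. Moreover $\vol B(z,r/2)\geq r^n/C$.
\item The retraction of $M$ onto $\{d(\cdot,\p M)\geq3r\}$ along the geodesics normal to $\p M$ is $(1+Cr)$-Lipschitz.
\item We have $d(U,\p M)>3r$, and each point of $\p U$ is at distance $r$ from the center of a ball $B(z,r)\subset U$.
\end{enumerate}
The first follows from the comparison theorems in normal coordinates. The second holds because the metric is $ds^2+g_s$ in boundary normal coordinates, with $|\p_sg_s|\leq C$. The third is the interior ball condition. The geometric parameters of Theorem \ref{main} are thus upper bounds for $\vol M$, the curvature of $M$ and the second fundamental form of $\p M$, and lower bounds for the interior and boundary injectivity radii, $d(U,\p M)$ and the interior ball radius of $U$.

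\begin{construction*}
For integers $1\leq k<K$, let
\begin{equation}\label{def-beta}
\epsilon_k=\frac r\lambda\log\Big(1+\frac1k\Big),\qquad
\beta_ku(x,t)=\frac1{2\epsilon_k}\int_{-\epsilon_k}^{\epsilon_k}u(x,t-s)\,ds,\qquad
A_{k,K}=\beta_k\beta_{k+1}\cdots\beta_{K-1},
\end{equation}
and let $A_{K,K}$ be the identity. Then $\frac r{2\lambda k}\leq\epsilon_k\leq\frac r{\lambda k}$, and
\begin{equation}\label{quotient}
\p_t\beta_ku(x,t)=\frac{u(x,t+\epsilon_k)-u(x,t-\epsilon_k)}{2\epsilon_k}.
\end{equation}
The operator $A_{k,K}$ commutes with $\cP$. It is the convolution in time with a probability measure supported in $|s|\leq\frac r\lambda\log\frac Kk$, whose second moment is at most $\frac13\sum_{j\geq k}\epsilon_j^2\leq1/k$. Let $V\subset M$ be open and $S\geq S'+\frac r\lambda\log\frac Kk$. Minkowski's inequality gives
\begin{align}
\|A_{k,K}u\|_{H^j(V\times I_{S'})}&\leq\|u\|_{H^j(V\times I_S)},\qquad j=0,1,\label{bounded}\\
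\|u-A_{k,K}u\|_{L^2(V\times I_{S'})}&\leq k^{-1/2}\|\p_tu\|_{L^2(V\times I_S)}.\label{close}
\end{align}
\end{construction*}

\subsection{Local estimates}

Fix $S>0$ and a point $z$ with $d(z,\p M)\geq3r$. Choose a smooth even function $\sigma(t)$ that vanishes on $[-S,S]$, whose derivative increases from $0$ to $1-r$ on $[S,S+r^2]$ and is constant afterwards, and with $|\sigma''|\leq Cr^{-2}$. Then $\sigma\geq0$ and $\sigma(t)\geq(1-r)(|t|-S-r^2)$. Put
$$\psi(x,t)=-d_z(x)-\sigma(t)\leq0 .$$
On $\mathcal O=\{r/2<d_z<3r\}\times\R$, we have by (G1)
\begin{equation}\label{psi}
|\nabla\psi|=1,\qquad|\p_t\psi|\leq1-r,\qquad|D^2\psi|\leq Cr^{-2}.
\end{equation}

\begin{lemma}\label{carleman}
Let $\ell=\tau e^{\lambda\psi}$, where $\tau>0$ is any constant. If $u\in H^2$ has compact support in $\mathcal O\cap\{\ell>\lambda\}$, then
$$r^{-2}\|\lambda\ell\, e^\ell u\|+\|e^\ell Du\|\leq C\|e^\ell\cP u\|+C\|e^\ell\p_tu\|.$$
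\end{lemma}

\begin{proof}
By density we may assume that $u$ is smooth. Fix $i$, and suppose first that $u_i$ is real. Let $G=g^{-1}-c_i\,\p_t\otimes\p_t$ be the symmetric form on covectors associated with $\Box_i$, and set
$$X=\nabla\psi-c_i(\p_t\psi)\p_t,\qquad q=X\psi=1-c_i(\p_t\psi)^2,\qquad\mu=\lambda\ell.$$
By \eqref{psi}, we have $r\leq q\leq1$, $|X|\leq2$ and $|DX|+|Dq|\leq Cr^{-2}$. Also $D\ell=\mu D\psi$, $X\mu=\lambda q\mu$ and $\Box_i\ell=\mu(\lambda q+\dv X)$. The function $w=e^\ell u_i$ satisfies
\begin{equation}\label{conjugated}
\Box_iw-2\mu Xw+\mu^2qw=F,\qquad F:=e^\ell\Box_iu_i+(\Box_i\ell)w.
\end{equation}

We multiply \eqref{conjugated} by $-Xw$ and integrate. The first and third terms give
\begin{align*}
-\int(\Box_iw)Xw&=\int G\big(dw,d(Xw)\big)=\frac12\int X\big(G(dw,dw)\big)+O(r^{-2})\|Dw\|^2=O(r^{-2})\|Dw\|^2,\\
-\int\mu^2qw\,Xw&=\frac12\int\dv(\mu^2qX)\,w^2=\lambda\|q\mu w\|^2+O(r^{-2})\|\mu w\|^2,
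\end{align*}
where the errors come from $DX$, $Dq$ and $\nabla c_i$. The second term gives $2\int\mu(Xw)^2$, and $|FXw|\leq2\mu(Xw)^2+\mu^{-1}F^2$. Since $\lambda q^2\geq r^{-6}$, multiplication by $r^2$ yields
\begin{equation}\label{first}
r^{-4}\|\mu w\|^2\leq\|\mu^{-1/2}F\|^2+C\|Dw\|^2+C\|\mu w\|^2.
\end{equation}
Next we multiply \eqref{conjugated} by $-w$ and integrate:
$$\|\nabla w\|^2=\int\Big(c_i(\p_tw)^2-2\mu w\,Xw+q\mu^2w^2-Fw\Big).$$
As $\mu\geq1$ on the support of $w$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{second}
\|Dw\|^2\leq C\big(\|\p_tw\|^2+\|\mu w\|^2+\|\mu^{-1/2}F\|^2\big).
\end{equation}

We add a large multiple of \eqref{second} to \eqref{first} and return to $u_i$. We have $Dw=e^\ell Du_i+\mu wD\psi$. Since $\mu>\lambda^2$ on the support of $w$ and $|\Box_i\ell|\leq C\lambda\mu$, we also have $\mu^{-1/2}|F|\leq\lambda^{-1}e^\ell|\Box_iu_i|+C\mu|w|$. Therefore
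$$r^{-4}\|\mu e^\ell u_i\|^2+\|e^\ell Du_i\|^2\leq C\big(\|e^\ell\p_tu_i\|^2+\|\mu e^\ell u_i\|^2+\lambda^{-2}\|e^\ell\Box_iu_i\|^2\big).$$
This extends to complex $u_i$ by taking real and imaginary parts. Finally we insert the bound $|\Box_iu_i|\leq|\cP u|+C|Du|+C|u|$ and sum over $i$. For small $r$, the terms with $u$ and $Du$ on the right are absorbed by the left-hand side.
\end{proof}

The next proposition doubles the radius of a ball on which an average of $u$ is small. Its cost in time is only slightly more than the distance $r$ gained. Let
\begin{equation}\label{def-Gamma}
b=r+15r^2,\qquad\Gamma=\big\lceil e^{\lambda(2r+4r^2)}\big\rceil,\qquad\text{so that}\qquad 2r+4r^2\leq\lambda^{-1}\log\Gamma\leq2r+5r^2 .
\end{equation}

\begin{proposition}\label{local}
Let $N\geq3\lambda$ be an integer and $K=\Gamma N$. Suppose that
$$\|u\|_{H^1(B(z,3r)\times I_{S+b})}\leq1,\qquad\|\cP u\|_{L^2(B(z,3r)\times I_{S+b})}\leq e^{-K},\qquad\|u\|_{H^1(B(z,r)\times I_{S+b})}\leq e^{-K}.$$
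Then $\|A_{N,K}u\|_{H^1(B(z,2r)\times I_S)}\leq e^{-N}$.
\end{proposition}

\begin{proof}
For $N\leq k\leq K$, write $u^k=A_{k,K}u$. Since $\frac r\lambda\log\Gamma\leq3r^2$, the bound \eqref{bounded} shows that each $u^k$ satisfies the three hypotheses with $I_{S+b}$ replaced by $I_{S+r+12r^2}$. We work in $Q=B(z,3r)\times I_{S+r+12r^2}$. For $k<K$ we have $u^k=\beta_ku^{k+1}$, so $\p_t^2u^k\in L^2(Q)$ by \eqref{quotient}. The equation then gives $(\p_t^2+\Delta_g)u^k\in L^2(Q)$, and hence $u^k\in H^2_{loc}(Q)$.

\smallskip
\emph{The weights.} Define
$$\ell_k=k^rK^{1-r}e^{\lambda\psi},\qquad W_k=e^{\ell_k-k},\qquad E_k=\|W_ku^k\|_{L^2(Q)}.$$
Since $\ell_k\leq K$, we have $E_K\leq1$ and $\|W_k\cP u^k\|_{L^2(Q)}\leq1$. On the set $R_k=Q\cap(\{d_z\leq r\}\cup\{\ell_k\leq k\})$,
\begin{equation}\label{harmless}
\|W_ku^k\|_{L^2(R_k)}+\|W_kDu^k\|_{L^2(R_k)}\leq C.
\end{equation}
Indeed, on the first part of $R_k$ we have $W_k\leq e^K$ and the third hypothesis applies, while on the second part $W_k\leq1$. Moreover, $|\p_t\psi|\leq1$ and $e^{\lambda\epsilon_k}\ell_k=\ell_{k+1}$, so that
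\begin{equation}\label{shift}
W_k(x,t)\leq e\,W_{k+1}(x,t+s)\qquad\text{for }|s|\leq\epsilon_k.
\end{equation}

\smallskip
\emph{The cutoffs.} Fix a smooth $\chi:\R\to[0,1]$ equal to $0$ on $(-\infty,-1]$ and to $1$ on $[0,\infty)$, and let
$$\chi_k=\chi\Big(\frac{d_z-r}{r^2}\Big)\,\chi(\ell_k-k).$$
Then $\chi_k=1$ on $Q\setminus R_k$, and $|D\chi_k|+|D^2\chi_k|\leq C\lambda^2k^2$. On $\supp\chi_k$ we have $d_z\geq r-r^2$ and $\ell_k\geq k/2>\lambda$. The latter gives $e^{\lambda\psi}\geq1/(2\Gamma)$, so $d_z+\sigma\leq2r+6r^2$ by \eqref{def-Gamma}. It follows that $\sigma\leq r+7r^2$, and thus
$$d_z\leq2r+6r^2,\qquad|t|\leq S+r+10r^2\qquad\text{on }\supp\chi_k.$$
In particular, $\supp\chi_k$ is a compact subset of $\mathcal O\cap Q$, and it stays in $Q$ when shifted in time by at most $\epsilon_k$.

\smallskip
\emph{The contraction.} For $N\leq k<K$, apply Lemma \ref{carleman} to $\chi_ku^k$ with $\ell=\ell_k$, and multiply by $e^{-k}$. All terms containing derivatives of $\chi_k$ live in $R_k$, where \eqref{harmless} applies. On $Q\setminus R_k$ we have $\chi_k=1$ and $\ell_k>k$. Adding the contribution of $R_k$ to the left-hand side, again by \eqref{harmless}, we get
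$$r^{-2}\lambda k\,E_k+\|W_kDu^k\|_{L^2(Q)}\leq C\lambda^2k^2+C\|W_k\chi_k\p_tu^k\|.$$
By \eqref{quotient} and \eqref{shift},
\begin{equation}\label{key}
\|W_k\chi_k\p_tu^k\|\leq e\,\epsilon_k^{-1}E_{k+1}\leq2e\,r^{-1}\lambda k\,E_{k+1}.
\end{equation}
Hence, for small $r$,
$$E_k\leq Cr^2\lambda k+CrE_{k+1}\leq\tfrac12\lambda k+\tfrac14E_{k+1}.$$
Descending induction from $E_K\leq1$ gives $E_k\leq\lambda k$ for all $N\leq k\leq K$. Inserting this in the two preceding estimates with $k=N$, and using $r^{-1}\leq\lambda\leq N$, we obtain
$$\|W_Nu^N\|_{L^2(Q)}+\|W_NDu^N\|_{L^2(Q)}\leq CN^5.$$

On $B(z,2r)\times I_S$ we have $\psi>-2r$. By \eqref{def-Gamma}, it follows that $\ell_N=N\Gamma^{1-r}e^{\lambda\psi}\geq Ne^{\lambda r^2}\geq3N$ there, that is, $W_N\geq e^{2N}$. So the $H^1$-norm of $u^N$ on this set is at most $CN^5e^{-2N}$. This is less than $e^{-N}$, because $N\geq3r^{-8}$ and $r$ is small.
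\end{proof}

\subsection{Global estimates}

An average of a solution is a solution, so Proposition \ref{local} can be applied to its own output.

\begin{proposition}\label{chain}
Let $z_0,\dots,z_J\in M$, $J\geq1$, satisfy $d(z_j,\p M)\geq3r$ and $d(z_j,z_{j+1})\leq r$, and assume $Jb<T$. Let $N\geq3\lambda$ be an integer and $K=\Gamma^JN$. Suppose that
$$\|u\|_{H^1(M\times I_T)}\leq1,\qquad\|\cP u\|_{L^2(M\times I_T)}\leq e^{-K},\qquad\|u\|_{H^1(B(z_0,r)\times I_T)}\leq e^{-K}.$$
Then on the cylinder $Z=B(z_J,r)\times I_{T-Jb}$ we have
\begin{equation}\label{chain-est}
\|A_{N,K}u\|_{H^1(Z)}\leq e^{-N},\qquad\|u\|_{L^2(Z)}\leq2N^{-1/2}.
\end{equation}
\end{proposition}

\begin{proof}
Let $N_j=\Gamma^{J-j}N$ and $U_j=A_{N_j,K}u$, so that $U_{j+1}=A_{N_{j+1},N_j}U_j$. Since $\frac r\lambda\log\Gamma\leq b$, \eqref{bounded} gives
$$\|U_j\|_{H^1(M\times I_{T-jb})}\leq1,\qquad\|\cP U_j\|_{L^2(M\times I_{T-jb})}\leq e^{-K}\leq e^{-N_j}.$$
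We claim that $\|U_j\|_{H^1(B(z_j,r)\times I_{T-jb})}\leq e^{-N_j}$. For $j=0$ this is assumed. It passes from $j$ to $j+1$ by Proposition \ref{local} with $z=z_j$ and $S=T-(j+1)b$, because $B(z_{j+1},r)\subset B(z_j,2r)$. The case $j=J$ is the first inequality in \eqref{chain-est}. The second follows from the first and \eqref{close}.
\end{proof}

\section{Stability on Riemannian manifolds}

\begin{proof}[Proof of Theorem \ref{main}]
We keep the normalization \eqref{def-P}, in which $\Omega_v(h)$ is defined with $v=1$. This changes norms only by factors depending on $v$. After dividing $u$ by $C\Lambda_0$, we may therefore assume that
$$\|u\|_{H^1(M\times I_T)}\leq1,\qquad\|\cP u\|_{L^2(M\times I_T)}\leq\delta,\qquad\|u\|_{H^1(U\times I_T)}\leq\delta,$$
where $\delta$ is the quotient $(\|f\|_{L^2}+\varepsilon_0)/\Lambda_0$ of the original data. We may assume $\delta>0$, the other case being a limit. Set $r=h/3$ and $H=\log(1+1/\delta)$.

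Let $y$ belong to the projection of $\Omega_v(h)$ to $M$. Take a shortest curve from a point $z_1\in\p U$ to $y$, and apply the retraction (G2) to it. The endpoints do not move, and since $d(y,\p U)<T$, the new curve has length at most $d(y,\p U)+Cr$. Divide it by points $z_1,\dots,z_J=y$ into the least possible number of arcs of length at most $r$. By (G3), choose $z_0$ with $d(z_0,z_1)=r$ and $B(z_0,r)\subset U$. All these points are at distance at least $3r$ from $\p M$, and
$$Jb=Jr(1+15r)\leq d(y,\p U)+Cr.$$
If $(x,t)\in\Omega_v(h)$ and $x\in B(y,r)$, then for small $h$,
$$|t|<T-d(y,\p U)+r-\sqrt{3r}\leq T-Jb.$$
Thus $Jb<T$, and the cylinder $Z=B(y,r)\times I_{T-Jb}$ contains the part of $\Omega_v(h)$ over $B(y,r)$.

By \eqref{def-Gamma}, $\Gamma^J\leq e^{3\lambda rJ}\leq\Theta:=e^{3\lambda T}$. Let $N=\lfloor H/(2\Theta)\rfloor$. If $N\geq3\lambda$, then $H\geq2$ and
$$\delta=(e^H-1)^{-1}\leq e^{-H/2}\leq e^{-\Gamma^JN}.$$
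So Proposition \ref{chain} gives $\|u\|_{L^2(Z)}\leq2N^{-1/2}$, with $N\geq H/(4\Theta)$. If $N<3\lambda$, then $H\leq8\lambda\Theta$, and we use the bound $\|u\|_{L^2(Z)}\leq1$. In both cases,
$$\|u\|_{L^2(Z)}\leq4\,(\lambda\Theta/H)^{1/2}.$$

Finally, let $y$ run through a maximal $r$-separated subset of the projection of $\Omega_v(h)$. By (G1) this subset has at most $Cr^{-n}$ points, and the corresponding cylinders cover $\Omega_v(h)$. Summing over them gives
$$\|u\|_{L^2(\Omega_v(h))}\leq Cr^{-n}(\lambda\Theta)^{1/2}H^{-1/2}\leq\exp(Ch^{-8})\,H^{-1/2}.\qedhere$$
\end{proof}

\begin{remark}
The proof allows $Ch$ in place of $\sqrt h$ in the definition of $\Omega_v(h)$. It does not use the orientability of $M$ or the connectedness of $U$, both assumed in \cite{dHLLO}. For $m=1$, $v_1\equiv1$, $f=0$ and $\varepsilon_0=0$, letting $h\to0$ recovers Tataru's uniqueness theorem in the double cone.
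\end{remark}

The power $\frac12$ comes from \eqref{close} alone. To improve it, we replace the kernel of $A_{N,K}$ by a more concentrated one.

\begin{proof}[Proof of Theorem \ref{power-one}]
It suffices to improve the second inequality in \eqref{chain-est} to $\|u\|_{L^2(Z)}\leq C/N$. The proof above then gives $\|u\|_{L^2(Z)}\leq C\lambda\Theta/H$ on every cylinder.

For real $\xi$ with $|\xi|\leq N$, define $\beta_k^\xi$ by inserting the factor $e^{\mathrm i\xi s}$ under the integral in \eqref{def-beta}. These operators commute with $\cP$, and their products satisfy \eqref{bounded}. In \eqref{quotient}, the two translates acquire factors of modulus one, and a term $\mathrm i\xi\beta_k^\xi u$ is added. For $k\geq N$ we have $|\xi|\leq\epsilon_k^{-1}$, so by \eqref{shift} this at most doubles the bound \eqref{key}. No other property of $\beta_k$ was used for the first inequality in \eqref{chain-est}. Writing $p(s)$ for the kernel of $A_{N,K}$, we conclude that
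\begin{equation}\label{modulated}
\Big\|\int e^{\mathrm i\xi s}p(s)\,u(x,t-s)\,ds\Big\|_{L^2(Z)}\leq e^{-N}\qquad\text{for }|\xi|\leq N.
\end{equation}

Let $\phi(s)=\big(\frac{\sin(s/4)}{s/4}\big)^4$. It is the characteristic function of a probability measure on $[-1,1]$. By averaging in $\xi$, we may therefore replace $e^{\mathrm i\xi s}$ by $\phi(Ns)$ in \eqref{modulated}. The density $p$ is supported in $|s|\leq3rT\leq1$. It is even and nonincreasing in $|s|$, because each $\beta_k$ preserves these properties by \eqref{quotient}. Since $\phi\geq\frac12$ on $[-1,1]$, the mass $\kappa=\int p(s)\phi(Ns)\,ds$ satisfies both $\kappa\geq1/(2N)$ and $\kappa\geq p(1/N)/N$. Splitting the integral at $|s|=1/N$, we find
$$\int|s|\,p(s)\phi(Ns)\,ds\leq\frac\kappa N+\frac{p(1/N)}{N^2}\int|s|\phi(s)\,ds\leq\frac{C\kappa}N.$$
Thus the convolution of $u$ with the probability density $\kappa^{-1}p(s)\phi(Ns)$ has norm at most $2Ne^{-N}$ in $L^2(Z)$, and it differs from $u$ by at most $C/N$ in the same norm. Hence $\|u\|_{L^2(Z)}\leq C/N$.
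\end{proof}

\end{document}
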